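\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Flows and small edge-cuts in flow-admissible signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bouchet conjectured that a signed graph with a nowhere-zero integer flow has a nowhere-zero $6$-flow. DeVos et al.\ obtained $11$-flows, and the best bound to date is the $8$-flow theorem of Echeverr\'ia and Henderschedt. We strengthen the latter. Every flow-admissible signed graph has a nowhere-zero $8$-flow that never takes the value $\pm6$ and takes the value $\pm7$ only on certain cuts of size three or four with two unbalanced sides. We also prove Bouchet's conjecture for signed graphs without three disjoint unbalanced circuits, and for $3$-edge-connected signed graphs without six. The general bound $8$ is not lowered.
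\end{abstract}

\section{Introduction}

All graphs here are finite, and loops and parallel edges are allowed.

Bouchet \cite{Bouchet} conjectured in 1983 that \emph{every flow-admissible signed graph admits a nowhere-zero $6$-flow}, and proved this with $216$ in place of $6$. The bound was lowered to $30$ by Z\'yka \cite{Zyka}, to $11$ by DeVos, Li, Lu, Luo, Zhang and Zhang \cite{DLLLZZ}, to $9$ by Han, Li, Luo and Zhou \cite{HLLZ}, and to $8$ by Echeverr\'ia and Henderschedt \cite{EH}. The $3$-edge-connected case of the last result is due to DeVos, Nurse and \v S\'amal \cite{DNS}. The flows built in \cite{EH} use $\pm6$ on cuts of size two and may use $\pm7$ throughout the graph. We remove the first of these values.

\begin{theorem}\label{thm:values}
Every flow-admissible signed graph admits a flow with all values in $\{\pm1,\pm2,\pm3,\pm4,\pm5,\pm7\}$.
\end{theorem}

This is a consequence of a structural theorem, which also restricts the second value. A vertex set $X$ is \emph{unbalanced} if $G[X]$ contains an unbalanced circuit. It is \emph{critical} if
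\begin{itemize}
\item[(C1)] $|\delta(X)|\in\{3,4\}$;
\item[(C2)] both $X$ and $V(G)\setminus X$ are unbalanced;
\item[(C3)] no unbalanced set $Y\subseteq X$ has $|\delta(Y)|\le2$.
\end{itemize}

\begin{theorem}\label{thm:main}
Every flow-admissible signed graph admits a nowhere-zero $8$-flow $f$ such that $|f(e)|\ne6$ for each edge $e$, and $|f(e)|=7$ only if $e\in\delta(X)$ for some critical set $X$.
\end{theorem}

\begin{corollary}\label{cor:nocritical}
Every flow-admissible signed graph with no critical set admits a nowhere-zero $6$-flow.
\end{corollary}

The corollary allows any number of cut-edges and $2$-edge-cuts. Our second result allows critical sets, provided that few of them are disjoint.

\begin{theorem}\label{thm:few}
Let $G$ be a flow-admissible signed graph. Suppose that $2r+s\le5$ for every family of pairwise disjoint unbalanced sets consisting of $r$ sets with $|\delta(X)|\le2$ and $s$ sets with $|\delta(X)|\in\{3,4\}$. Then $G$ admits a nowhere-zero $6$-flow. In particular, this holds if
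\begin{itemize}
\item[\rm(i)] $G$ has no three vertex-disjoint unbalanced circuits, or
\item[\rm(ii)] $G$ is $3$-edge-connected and has no six vertex-disjoint unbalanced circuits.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:few} contains the theorem of Nurse \cite{Nurse} on cyclically $5$-edge-connected cubic signed graphs, and that of Lu, Luo, Schubert, Steffen and Zhang \cite{LLSSZ} on signed graphs without long barbells. When the signature comes from an embedding, the unbalanced circuits are the one-sided ones. So the conjecture holds for graphs on the Klein bottle, and for $3$-edge-connected graphs on non-orientable surfaces of genus at most five.

These results fall short of Bouchet's conjecture, and they do not give a $7$-flow in general. Critical sets are a real obstacle to our method, which lifts flows modulo $6$. For example, if the four edges leaving an induced unbalanced $4$-circuit of a cubic graph all carry $\pm1$, then an integer flow must vanish somewhere on the circuit, while a flow modulo $6$ need not.

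Several ideas below come from earlier work. Lifting $\Z_6$-flows by matchings is due to Nurse \cite{Nurse}. From \cite{EH} we take the use of a factor theorem with the extra value $\pm7$, the decomposition along minimal sides of small cuts, and the device of passing one even value from part to part. Removing a circuit and extending a flow back over it goes back to Seymour \cite{Seymour}, and to \cite{DLLLZZ} for signed graphs. The main new step is to cross $2$-edge-cuts with \emph{odd} values, $\pm3$ on one edge and $\pm1$ or $\pm5$ on the other (Lemmas~\ref{lem:paths} and~\ref{lem:link}). This replaces the edges of value $\pm6$ in \cite{EH}, together with the extra capacity needed to feed them.

Section~\ref{sec:def} fixes notation. Section~\ref{sec:mod} states three lemmas on flows modulo $6$ and derives Theorem~\ref{thm:few}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and the three lemmas are proved in Sections~\ref{sec:lift} and~\ref{sec:paths}.

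\section{Signed graphs, poles, and flows}\label{sec:def}

In a \emph{signed graph} each edge is positive or negative. A circuit is \emph{unbalanced} if it has an odd number of negative edges, and a graph is \emph{balanced} if it has no such circuit. \emph{Switching} at a vertex changes the signs of the non-loop edges there and does not affect the existence of flows. A balanced graph can be switched to have only positive edges. We write $\delta(X)$ for the set of edges with exactly one end in $X$.

An \emph{orientation} directs each half-edge towards or away from its vertex, so that an edge is positive exactly when one of its halves is directed away. For a function $f$ from the edges to an abelian group, $\partial f(v)$ is the sum of the values on the half-edges directed away from $v$ minus the sum on those directed towards $v$. If $\partial f=0$, then $f$ is a \emph{flow}. A \emph{$k$-flow} is an integer flow with $|f|<k$, and NZF stands for nowhere-zero flow. A signed graph is \emph{flow-admissible} if it has an integer NZF. An element of $\Z_6$ is \emph{odd} if it is $1$, $3$ or $5$, and \emph{even} otherwise.

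\begin{proposition}[\cite{Bouchet}]\label{prop:adm}
A connected signed graph is flow-admissible if and only if it cannot be switched to have exactly one negative edge, and no cut-edge has a balanced side.
\end{proposition}

\begin{theorem}[{\cite[Theorem 1.3]{DLLLZZ}}]\label{thm:Z6}
Every flow-admissible signed graph has a $\Z_6$-NZF in which the number of negative edges with odd value is even.
\end{theorem}

\begin{lemma}[{\cite{Seymour}, \cite[Section 6.1]{DLLLZZ}}]\label{lem:ordinary}
A bridgeless graph with only positive edges has a $\Z_6$-NZF taking any prescribed nonzero value on any one prescribed edge.
\end{lemma}

A \emph{pole} $H$ is a connected signed graph with some additional half-edges, called \emph{legs}, each directed away from its vertex. Legs count towards degrees, and flows on $H$ also give values to the legs. For $Y\subseteq V(H)$, let $d(Y)$ be the number of legs at $Y$ plus the number of edges with exactly one end in $Y$.

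If $G[X]$ is connected, we regard $X$ as a pole with one leg for each edge of $\delta(X)$. The two legs arising from one edge \emph{agree} if their values are opposite (for a positive edge) or equal (for a negative edge). Flows on the parts of a partition of $V(G)$ combine to a flow on $G$ when all such pairs agree.

A pole is \emph{thick} if $d(Y)\ge3$ for every nonempty $Y$. A \emph{link} is an unbalanced pole with exactly two legs in which $d(Y)\ge3$ for every nonempty $Y\ne V(H)$.

\begin{observation}\label{obs:cubic}
Every thick pole (respectively, link) is obtained from a cubic thick pole (respectively, link) by contracting positive edges. Flows on the cubic pole restrict to flows on the original.
\end{observation}

\begin{proof}
All degrees are at least $3$. Replace each vertex of degree $k\ge4$ by a positive prism $C_k\times K_2$. Subdivide each edge of one of its two $k$-circuits, and attach the $k$ half-edges to the subdivision vertices.

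Suppose that $Y\ne\emptyset$ has $d(Y)\le2$ in the new pole. Prisms are $3$-edge-connected, so $Y$ does not separate two vertices of a prism. Moving a subdivision vertex to the side of its prism strictly decreases $d(Y)$. After all such moves we obtain a set $Y'$ corresponding to a vertex set of the original pole. It is nonempty, since a nonempty set of subdivision vertices has $d\ge3$. For a thick pole this is impossible. For a link, $Y'$ must be the whole vertex set, so $d(Y')=2$ and $Y=Y'$.
\end{proof}

\section{Modulo $6$-flows on poles}\label{sec:mod}

Let $\varphi$ be a $\Z_6$-NZF on a pole $H$, and let $D$ be a set of edges of $H$ (not legs). Suppose that some legs $h$ are \emph{fixed}, each with an integer $\ell(h)\equiv\varphi(h)$ satisfying $|\ell(h)|\le5$. The other legs are \emph{free}. Put $L=\sum|\ell(h)|$.

A \emph{$D$-lift} is an integer flow $f\equiv\varphi\pmod 6$ that equals $\ell$ on the fixed legs and has $|f|\le7$ on $D$ and $|f|\le5$ elsewhere. It takes none of the values $0,\pm6$.

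We assign weights as follows. A fixed leg has weight $w(h)=|\ell(h)|$. An edge $e\in D$ with $\varphi(e)=\pm1$ has weight $5$. Every other edge or leg has as its weight the least absolute value of an integer congruent to its $\varphi$-value. Let $w(K)$ be the total weight of the edges and legs counted by $d(K)$. This number is even, because $\varphi$ is a flow modulo $2$.

A set $K\ne V(H)$ is \emph{deficient} if $H[K]$ is connected and unbalanced, $K$ has no free leg, and $w(K)<6$. Then $w(K)\in\{2,4\}$. Let $\Delta$ be the maximum of $\sum(6-w(K))$ over all families of pairwise disjoint deficient sets.

If there are no free legs, we say that $(\varphi,\ell)$ \emph{has the right parity} if
\begin{equation}\label{eq:parity}
\sum_h\ell(h)+2\,\bigl|\{e:\ e\text{ is negative and }\varphi(e)\text{ is odd}\}\bigr|\equiv0\pmod4 .
\end{equation}
The left side is always even. It changes by $2$ modulo $4$ if one value $\ell(h)$ is changed by $6$, or if $3$ is added to $\varphi$ along an unbalanced circuit.

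\begin{lemma}\label{lem:lift}
A $D$-lift exists in each of the following cases:
\begin{itemize}
\item[\rm(a)] $H$ has a free leg and $L+\Delta\le6$;
\item[\rm(b)] $H$ has no free leg, $(\varphi,\ell)$ has the right parity, and $L+\Delta\le10$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
We may assume that $G$ is connected. Take $\varphi$ from Theorem~\ref{thm:Z6} and let $D=\emptyset$. There are no legs, so $L=0$ and \eqref{eq:parity} holds. A deficient set $K$ has $|\delta(K)|\le4$, and $w(K)=2$ only if $|\delta(K)|\le2$. Hence $\Delta\le10$ by the hypothesis, and Lemma~\ref{lem:lift}(b) gives a nowhere-zero $6$-flow.
\end{proof}

Now let $\varphi$ be a $\Z_6$-NZF on a cubic pole. Its odd edges and legs form vertex-disjoint circuits and leg-to-leg paths. We call the latter \emph{odd paths}. For an odd path $P$ with legs $h,h'$, let $\chi_P$ be a flow with values $\pm1$ on $P$ and $0$ elsewhere, and put
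\[
t(P)=\chi_P(h)\varphi(h)-\chi_P(h')\varphi(h')\in\{0,2,4\}.
\]
We call $P$ \emph{active} if $t(P)\ne0$. To \emph{shift} $P$ is to add an even multiple of $\chi_P$ to $\varphi$. This keeps $\varphi$ nowhere-zero and changes nothing outside $P$. Inspecting the three shifts gives the following.

\begin{observation}\label{obs:shift}
Any odd path can be shifted so that both of its legs have values in $\{1,5\}$. An inactive path can also be shifted so that both have value $3$. An active path can be shifted so that a chosen leg has value $3$ and the other has value in $\{1,5\}$.
\end{observation}

\begin{lemma}\label{lem:paths}
Let $H$ be a cubic thick pole, and let $T$ be a set of legs with $|T|$ even.
\begin{itemize}
\item[\rm(a)] If some leg is not in $T$, then $H$ has a $\Z_6$-NZF whose set of odd legs is $T$ and whose odd paths are all active.
\item[\rm(b)] If $T$ contains every leg and $h_0\in T$, then the same holds, except that the odd path containing $h_0$ may be inactive.
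\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:link}
Let $H$ be a link with legs $h,h'$. Then $H$ has a $\Z_6$-NZF $\varphi$ with $(\varphi(h),\varphi(h'))$ equal to any prescribed pair from
\[
\{2,4\}^2\cup\{(3,1),(3,5),(1,3),(5,3)\}.
\]
It also has one with $\varphi(h),\varphi(h')\in\{1,5\}$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $G$ be a counterexample with the fewest vertices. Then $G$ is connected. Let $D$ be the union of the cuts $\delta(X)$ over all critical sets $X$. When we work in a pole of $G$, we restrict $D$ to its edges.

A \emph{piece} is a minimal nonempty set $P\ne V(G)$ with $|\delta(P)|\le2$. By minimality, $G[P]$ is connected and bridgeless. Distinct pieces are disjoint, because
\[
|\delta(P\setminus P')|+|\delta(P'\setminus P)|\le|\delta(P)|+|\delta(P')|\le4 .
\]

\begin{claim}\label{cl:unbal}
Every piece is unbalanced.
\end{claim}

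\begin{proof}
Let $P$ be a balanced piece, switched so that $G[P]$ is positive. By Proposition~\ref{prop:adm}, $|\delta(P)|=2$. Form $G_1$ by deleting $P$ and joining the outer ends of these two edges by an edge $e_1$ whose sign is the product of their signs. Then $G_1$ is flow-admissible, so it has a flow $f_1$ as in the theorem. Put $k=|f_1(e_1)|$.

To extend $f_1$, we must send $k$ units through $G[P]$ from the inner end of one edge of $\delta(P)$ to the inner end of the other. Lemma~\ref{lem:ordinary}, applied to $G[P]$ with an edge added between these ends, gives a nowhere-zero solution modulo $6$.

Each edge of $G[P]$ has two representatives in $[-5,5]$, which differ by $6$. Choosing among them is an ordinary network flow problem with capacities $0$ and $1$. By Hoffman's circulation theorem \cite{Schrijver}, it is solvable if, for each nonempty $Z\subsetneq P$, the largest possible outflow from $Z$ within $G[P]$ is at least the required outflow. These two numbers are congruent modulo $6$. The first is at least $2$, as $G[P]$ is bridgeless, and the second is at most $7$. So the condition holds, and $f_1$ extends with values of absolute value at most $5$ on $G[P]$.

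It remains to locate the values $\pm7$. Let $X_1$ be critical in $G_1$. Put $X=X_1$ if $e_1$ has no end in $X_1$, and $X=X_1\cup P$ if it has both ends there. If $e_1\in\delta(X_1)$, let $X$ be either of these two sets. Then $X$ satisfies (C1) and (C2). It also satisfies (C3): if $Y\subseteq X$ is unbalanced with $|\delta(Y)|\le2$, then $Y\setminus P\subseteq X_1$ has the same properties in $G_1$. So every edge of value $\pm7$ lies in $D$, contradicting the choice of $G$.
\end{proof}

\begin{claim}\label{cl:two}
There are at least two pieces.
\end{claim}

\begin{proof}
The complement of a piece contains a piece, so suppose that there is none. Then $|\delta(K)|\ge3$ for every nonempty $K\ne V(G)$. Take $\varphi$ from Theorem~\ref{thm:Z6}. Edges of $D$ have weight at least $2$, so a deficient set is not critical. Its complement is therefore balanced. Hence no two deficient sets are disjoint, $\Delta\le4$, and Lemma~\ref{lem:lift}(b) gives a $D$-lift, a contradiction.
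\end{proof}

A \emph{region} is the vertex set of a component of the graph obtained by deleting all pieces. Every region is a thick pole, and every piece with two legs is a link.

\begin{claim}\label{cl:def}
For any $\Z_6$-NZF on a piece with all legs fixed, $\Delta=0$. The same holds for a region in which all fixed legs have even values.
\end{claim}

\begin{proof}
Let $K$ be deficient. Then $|\delta(K)|\le4$, and no nonempty subset of $K$ has a cut of size at most $2$. By Claims~\ref{cl:unbal} and~\ref{cl:two}, the complement of $K$ in $G$ is unbalanced. So $K$ is critical, and each edge of the pole leaving $K$ has weight at least $2$.

In a region the legs at $K$ are fixed and even, so $w(K)\ge2|\delta(K)|\ge6$. In a piece, at least two of the three or more members of $\delta(K)$ are edges of the piece, since it is bridgeless. So $w(K)\ge5$. Both conclusions contradict $w(K)\le4$.
\end{proof}

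Call an integer NZF on a pole of $G$ \emph{good} if every value has absolute value at most $5$, except that edges of $D$ may have value $\pm7$.

\begin{claim}\label{cl:piece}
Let $P$ be a piece.
\begin{itemize}
\item[\rm(i)] If $P$ has one leg, it has a good flow with any prescribed value from $\{\pm2,\pm4\}$ on that leg.
\end{itemize}
If $P$ has two legs, named $h,h'$ in either order, it has a good flow $f$ with each of the following:
\begin{itemize}
\item[\rm(ii)] any prescribed $f(h)\in\{\pm2,\pm4\}$, and $f(h')$ congruent to any prescribed element of $\{2,4\}$;
\item[\rm(iii)] any prescribed $f(h)\in\{\pm3\}$ and $f(h')\in\{\pm1,\pm5\}$;
\item[\rm(iv)] some values $f(h),f(h')\in\{\pm1,\pm5\}$.
\end{itemize}
\end{claim}

\begin{proof}
We first find a $\Z_6$-NZF $\varphi$ with suitable values on the legs. For (ii)--(iv) use Lemma~\ref{lem:link}. For (i), complete the leg to an edge ending at a new vertex with a negative loop. The resulting graph is flow-admissible by Proposition~\ref{prop:adm}, so Theorem~\ref{thm:Z6} gives a $\Z_6$-NZF. The leg has value $2$ or $4$, and we negate the flow if necessary.

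Now fix all legs. Since $L\le10$, Claim~\ref{cl:def} and Lemma~\ref{lem:lift}(b) show that it suffices to obtain the right parity. In (ii) and (iv), choose the appropriate one of the two representatives of $\varphi(h')$.

In (i) and (iii), exactly one leg is nonzero modulo $3$. Consider the subgraph formed by the edges that are nonzero modulo $3$, and its component containing the end of this leg. If that component were balanced, then switching it to be positive and summing $\partial\varphi$ over it would give a nonzero element modulo $3$. So it contains an unbalanced circuit. Adding $3$ along this circuit keeps $\varphi$ nowhere-zero, leaves the legs unchanged, and changes the parity.
\end{proof}

Contract every piece and every region to a vertex. The pieces now have degree $1$ or $2$, and no edge joins two regions.

Suppose first that there is no region, so that the pieces form a path or a circuit. For a path, use Claim~\ref{cl:piece}(i) at one end, then (ii) repeatedly, and (i) at the other end. For an even circuit, give its edges absolute values $3,1,3,1,\dots$ and use (iii). For an odd circuit, use (iv) on one piece, give the remaining edges absolute values $3,1,\dots,1,3$, and use (iii) on the other pieces. In each case $G$ has the required flow.

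So there is a region. The pieces then lie on \emph{strings}, which are the maximal walks whose internal vertices are distinct two-legged pieces. A string either joins two regions, possibly equal, or is \emph{pendant} and joins a region to a one-legged piece. Let $Q$ be the connected graph whose vertices are the regions and whose edges are the non-pendant strings.

Choose an acyclic set $A\subseteq E(Q)$ such that all degrees in $Q-A$ are even. It can be found by deleting circuits from $Q$ as long as possible. If $A$ is empty and there is no pendant string, then $Q$ has an edge and all its degrees are even; in this case we let $A$ be a circuit of $Q$ instead. Call the strings in $E(Q)\setminus A$ \emph{odd}. For a region $R$, let $T_R$ be the set of its legs that lie on odd strings. Then $|T_R|$ is even, and some region $R_0$ has a leg outside $T_{R_0}$.

\begin{claim}\label{cl:labels}
We can label the edges of the odd strings with $1$ and $3$, and choose a $\Z_6$-NZF $\varphi_R$ on each region $R$, so that:
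\begin{itemize}
\item the two edges at each piece of an odd string have different labels;
\item $\varphi_R$ is $3$ on legs labelled $3$, is $1$ or $5$ on legs labelled $1$, and is even on all other legs.
\end{itemize}
\end{claim}

\begin{proof}
Root a spanning tree of $Q$ at $R_0$. For $R\ne R_0$, let $h_R$ be the leg of $R$ on the string leading to its parent. Expand each region to a cubic pole by Observation~\ref{obs:cubic}, and apply Lemma~\ref{lem:paths} with $T=T_R$, taking $h_0=h_R$ in case (b).

The odd paths and the odd strings join up into cyclic sequences, and each sequence contains an active path. Indeed, otherwise choose one of its paths whose region $R$ is nearest to $R_0$ in the tree. This path is inactive, so $R\ne R_0$ and the path contains $h_R$. The sequence then continues into the parent of $R$, a contradiction.

In each sequence choose an active path $P$, and label the edges by going round from one leg of $P$ to the other. Change the label at every piece and at every other active path, and keep it at every inactive path. If both legs of $P$ receive $3$, interchange the two labels throughout the sequence. By Observation~\ref{obs:shift}, every odd path can now be shifted to match its labels. Finally, contract the expansions.
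\end{proof}

\noindent\textbf{The final step.}
We lift the regions one at a time. Suppose first that $A$ is a forest. Root its components, and treat parents before children.

When a region $R$ is treated, at most one of its legs is fixed, namely the one on the string of $A$ from its parent. Its value lies in $\{\pm2,\pm4\}$. Since $R$ has at least three legs, it has a free leg. By Claim~\ref{cl:def} and Lemma~\ref{lem:lift}(a), $\varphi_R$ has a $D$-lift.

Extend this lift along each pendant string at $R$ by Claim~\ref{cl:piece}(ii) and (i). Extend it along the string of $A$ to each child $R'$ by Claim~\ref{cl:piece}(ii), choosing the last residue to agree with $\varphi_{R'}$. This fixes the leg of $R'$ on that string.

Suppose instead that $A$ is a circuit $R_1R_2\cdots R_kR_1$, where $k\ge1$. Fix the leg of $R_k$ on the string from $R_k$ to $R_1$ to be $2$ or $-2$, according to $\varphi_{R_k}$. Extend along this string to $R_1$ by Claim~\ref{cl:piece}(ii). Then treat $R_1,\dots,R_k$ in order as above, and treat the other regions with no fixed legs. Only $R_k$ has two fixed legs. It has $L\le4+2$ and still has a free leg, so Lemma~\ref{lem:lift}(a) applies.

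Only the pieces on odd strings remain. An edge between such a piece and a region already has absolute value $3$ if it is labelled $3$, and absolute value $1$ or $5$ if it is labelled $1$. Give each edge between two such pieces its label as its value. Claim~\ref{cl:piece}(iii) extends the flow into all these pieces. The result is a good flow on $G$, contradicting the choice of $G$. This proves Theorem~\ref{thm:main}.\hfill$\Box$

\section{Proof of Lemma~\ref{lem:lift}}\label{sec:lift}

We use Lov\'asz's extension of Tutte's factor theorem. Loops count twice in degrees.

\begin{theorem}[\cite{Lovasz}]\label{thm:factor}
Let $J$ be a graph and let $0\le g\le g'$ be integer functions on $V(J)$. For disjoint $S,T\subseteq V(J)$, call a component $K$ of $J-(S\cup T)$ \emph{odd} if $g=g'$ on $K$ and $g(K)+e_J(K,T)$ is odd, where $e_J(K,T)$ is the number of edges between $K$ and $T$. Let $q$ be the number of odd components. Then $J$ has a spanning subgraph in which each vertex $v$ has degree between $g(v)$ and $g'(v)$ if and only if
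\[
\eta(S,T):=g'(S)-g(T)+\sum_{v\in T}d_{J-S}(v)-q\ \ge\ 0
\]
for all such $S,T$. If $g=g'$, then $\eta(S,T)\equiv g(V(J))\pmod2$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Orient every negative edge away from both ends. For each edge or leg $e$, let $I(e)$ be the set of values that a $D$-lift is allowed to take on $e$, and write $a(e)=\min I(e)$ and $b(e)=\max I(e)$. Unless $e$ is a fixed leg, $I(e)$ is a progression with difference $6$, and
\[
a(e)\le-w(e),\qquad b(e)\ge w(e).
\]

Replace each positive edge $e$, directed from $u$ to $v$, by a path $usv$ of two negative edges directed away from their ends. Put $I(us)=I(e)$ and $I(sv)=-I(e)$, and give both the weight $w(e)$. Complete each free leg to an edge ending at a new \emph{leaf}, where no conservation is required. Call the result $H'$. Unbalanced circuits of $H$ correspond to circuits of odd length in $H'$.

Let $J$ have $(b(e)-a(e))/6$ copies of each edge $e$ of $H'$. Put $g=0$ and $g'=1$ at the leaves, and $g(v)=g'(v)=-\partial a(v)/6$ elsewhere; this is an integer. Given a subgraph as in Theorem~\ref{thm:factor}, add $6$ to $a(e)$ for each selected copy of $e$. The result is a $D$-lift. So it suffices to prove that $\eta(S,T)\ge0$ always. (The case $S=\{v\}$, $T=\emptyset$ then also gives $g\ge0$.)

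Removing a leaf from $S\cup T$ does not increase $\eta$. Indeed, the terms other than $-q$ do not increase. The number $q$ can drop only if the neighbour of the leaf lies outside $S\cup T$, and then $q$ drops by at most $1$ while the other terms drop by $1$. So assume that $S\cup T$ contains no leaf.

Write $6(\eta+q)$ as a sum of contributions of the edges and fixed legs of $H'$:
\begin{itemize}
\item an edge with exactly one end in $S\cup T$ contributes $c(e)=-a(e)$ if that end is in $S$, and $c(e)=b(e)$ if it is in $T$; in both cases $c(e)\ge w(e)$;
\item an edge inside $S$, inside $T$, or between them contributes $-2a(e)$, $2b(e)$, or $0$, respectively;
\item a fixed leg $h$ at $S\cup T$ contributes at least $-|\ell(h)|$.
\end{itemize}
For an odd component $K$, let $c(K)$ be the sum of $c(e)$ over the edges leaving $K$, plus the sum of $|\ell(h)|$ over the fixed legs at $K$. Let $W$ be the sum of $c(e)$ over the edges from $S\cup T$ to the other components. Then
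\begin{equation}\label{eq:eta}
6\eta\ \ge\ \sum_{K\text{ odd}}\bigl(c(K)-6\bigr)+W-L .
\end{equation}

If $S\cup T=\emptyset$, then $\eta=0$. In case (a) this is because the only component contains a leaf. In case (b) it is because $g(V(J))$ is even, as we show below. So let $S\cup T\ne\emptyset$. We claim that the sum in \eqref{eq:eta} is at least $-\Delta$.

Let $K$ be an odd component. Define $x(e)=b(e)$ on the edges from $K$ to $T$, and $x(e)=a(e)$ on all other edges and legs at $K$. Every $\partial x(v)$ with $v\in K$ is a multiple of $6$, and
\[
\sum_{v\in K}\partial x(v)=-6g(K)+6e_J(K,T)\equiv6\pmod{12}.
\]
Suppose that $K$ is bipartite. Negating the terms of one colour class preserves this congruence and cancels the edges inside $K$. What remains is a signed sum of the numbers that make up $c(K)$. Hence $c(K)\ge6$.

Suppose that $K$ is not bipartite. Then $K_0=K\cap V(H)$ is connected and unbalanced in $H$, and has no free leg. If a positive edge $e$ of $H[K_0]$ has its subdivision vertex in $S\cup T$, then its two halves contribute $b(e)-a(e)\ge6$ to $c(K)$. Otherwise $K_0\ne V(H)$, because $S\cup T\ne\emptyset$. Moreover, every edge of $H$ leaving $K_0$ yields an edge leaving $K$, so $c(K)\ge w(K_0)$. Thus either $c(K)\ge6$, or $K_0$ is deficient and $c(K)\ge w(K_0)$. The sets $K_0$ are disjoint, so the claim follows.

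In case (a), some component is not odd because it contains a leaf. Since $H'$ is connected, $W\ge1$. So $6\eta\ge1-L-\Delta\ge-5$, and $\eta\ge0$.

In case (b), choose integer representatives $x$ of $\varphi$ on $H$ with $x=\ell$ on the legs. Then $\sum_v\partial x(v)$ is divisible by $6$. It equals $\sum\ell(h)$ plus twice the sum of $x$ over the negative edges, so it is divisible by $4$ by \eqref{eq:parity}. Extend $x$ to $H'$ with zero boundary at the subdivision vertices. Changing $x$ to $a$ alters the sum by a multiple of $12$, so $g(V(J))$ is even. Therefore $\eta$ is even. Since $6\eta\ge-L-\Delta\ge-10$, we get $\eta\ge0$.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:paths} and~\ref{lem:link}}\label{sec:paths}

\subsection{Active paths}

Both proofs use the following extension step. Let $C$ be a circuit or a leg-to-leg path in a cubic pole $H$. Suppose that every component of $H-V(C)$, viewed as a pole, has a $\Z_6$-NZF that is even on the edges to $C$. Give values from $\{2,4\}$ to the chords of $C$ and to the legs at $V(C)$ that are not in $C$. An odd value on one edge or leg of $C$ now determines odd values all along $C$, by conservation. This yields a $\Z_6$-NZF on $H$ in each of three cases.
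\begin{itemize}
\item[(E1)] $C$ is a path. There is nothing to check.
\item[(E2)] $C$ is an unbalanced circuit. A starting value $s$ returns as $-s+c$ with $c$ even, and $2s=c$ has an odd solution in $\Z_6$.
\item[(E3)] $C$ is a circuit with two legs whose values $x,y\in\{2,4\}$ we may choose. Start with $3$. It returns as $3+c\pm x\pm y$ with $c$ even, and $\pm x\pm y$ takes every even value.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
We prove (a) and (b) together by induction on $|V(H)|$. Every connected vertex set of $H$ is again a cubic thick pole.

A \emph{$T$-system} is a set of edges and legs that meets every vertex in zero or two half-edges and whose set of legs is $T$. One exists, since $H$ is connected and $|T|$ is even. If $C$ is one of its paths, then every component of $H-V(C)$ has an even number of legs from $T$. It also has a leg outside $T$, arising from an edge to $C$. So (a) applies to each component by induction.

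For (b), take for $C$ the path containing $h_0$, and use (E1). For (a), let $r\notin T$ be a leg, with end $v$.

\medskip\noindent\emph{Case 1: $H$ has a cut-edge $e$.}
Let $H_1\ni v$ and $H_2$ be the two poles, with legs $e_1,e_2$ arising from $e$. If each has an even number of legs from $T$, apply (a) to both with $e_1,e_2$ even. Negate one flow if necessary so that $e_1$ and $e_2$ agree.

Otherwise add $e_i$ to the set of odd legs of $H_i$. Apply (a) to $H_1$. Apply to $H_2$ either (a), or (b) with $h_0=e_2$. Let $P_i$ be the odd path containing $e_i$. Only $P_2$ can be inactive. Shift $P_2$ so that $e_1$ and $e_2$ agree. With consistent directions, the combined path $P$ has $t(P)=t(P_1)+t(P_2)$. Since $t(P_1)\ne-t(P_1)$, we can make $P$ active by negating the flow on $H_1$ beforehand if necessary.

\medskip\noindent\emph{Case 2: $H$ has no cut-edge.}
If $H$ is a single vertex, give its three legs the values $2,2,2$ or $1,3,2$. Otherwise $H$ is $2$-connected, and each vertex has at most one leg. If $T=\emptyset$, there are at least three legs. Take a circuit through the ends of two of them, and use induction and (E3).

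Let $T\ne\emptyset$. We show that some $T$-system has a path through $v$. Take a $T$-system $F$ without circuits, and suppose that $v$ is not on it. Contract each path of $F$ to a vertex. The result is bridgeless, so its cut-vertices have degree at least $4$ and are contracted vertices. Hence the block containing $v$ contains a contracted vertex, and some circuit passes through both.

This circuit gives a circuit $C'$ of $H$ through $v$ that meets $F$, and that meets each path of $F$ in at most one subpath. Each such subpath has at least one edge, because $H$ is cubic. The symmetric difference of $F$ and $E(C')$ is a $T$-system. In it, follow $C'$ from $v$ in either direction until $F$ is reached. From there the system continues along a path of $F$, away from $C'$, to a leg. So $v$ lies on a path $C$ of the new system.

Apply induction to the components of $H-V(C)$, and use (E1). The two possible values of $r$ give different values of $t(C)$, so one of them makes $C$ active.
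\end{proof}

\subsection{Links}

A cubic link has no cut-edge, since the two sides of one would have $d$-values summing to $4$. So it is $2$-connected, and its legs have distinct ends $a$ and $b$.

\begin{lemma}\label{lem:chord}
A cubic link $H$ has an $(a,b)$-path with a chord that forms an unbalanced circuit with it.
\end{lemma}

\begin{proof}
This is clear if $V(H)=\{a,b\}$. Otherwise the set $U=V(H)\setminus\{a,b\}$ has $d(U)\ge3$. So $a$ and $b$ are non-adjacent, $d(U)=4$, and $U$ is connected. Hence some circuit passes through $a$ and avoids $b$. If $H-a$ is balanced, then every circuit through $a$ is unbalanced, and so $H-b$ is unbalanced. By symmetry, we may therefore assume that $H-b$ is unbalanced.

Choose an unbalanced circuit $C$ in $H-b$ so that the component $W$ of $H-V(C)$ containing $b$ is as large as possible. Let $N$ be the set of vertices of $C$ with a neighbour in $W$. Then $|N|\ge2$, and $N$ divides $C$ into segments.

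No chord of $C$, and no path through another component of $H-V(C)$, joins interior vertices of two different segments. Otherwise it would form two new circuits with $C$, one of them unbalanced. That circuit would avoid $W$ and a vertex of $N$, contrary to the choice of $C$.

\medskip\noindent\emph{Case 1: some segment has an interior vertex.}
Let $p,q$ be its ends. Let $Y$ consist of its interior together with the components of $H-V(C)$ attached to that interior. Only two edges leave $Y$, say $pp'$ and $qq'$. Hence $a\in Y$ and $d(Y)=3$. The set $Y$ is balanced, by the maximality of $W$.

Every nonempty subset of $Y$ has $d\ge3$, so $H[Y]$ is a single vertex or is $2$-connected. In either case it contains an $(a,q')$-path through $p'$. Continue this path to $q$, then along the rest of $C$ to $p$, and then through $W$ to $b$. The edge $pp'$ is a chord of the resulting path. The circuit it forms has the same sign as $C$, because $Y$ is balanced.

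\medskip\noindent\emph{Case 2: $N=V(C)$.}
Then $W$ is the only component of $H-V(C)$, and $a\in W$. There are two disjoint paths from $\{a,b\}$ to $C$. So $W$ can be partitioned into connected sets $W_a\ni a$ and $W_b\ni b$, each with a neighbour on $C$. Some edge $xy$ of $C$ has $x$ adjacent to $W_a$ and $y$ adjacent to $W_b$. Go from $a$ through $W_a$ to $x$, along $C-xy$ to $y$, and through $W_b$ to $b$. The chord $xy$ is as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:link}]
By Observation~\ref{obs:cubic}, we may assume that $H$ is cubic. Every connected proper subset of $V(H)$ is a thick pole. So by Lemma~\ref{lem:paths}(a) with $T=\emptyset$, it has a $\Z_6$-NZF that is even on all its legs.

For a pair in $\{2,4\}^2$, take an unbalanced circuit $C$ through $a$. One exists because $H$ is $2$-connected and unbalanced. Choose flows as above on the components of $H-V(C)$. If $b\notin V(C)$, negate the flow on its component if necessary, so that the leg at $b$ has the prescribed value. Give the legs at $V(C)$ their prescribed values, and use (E2).

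For the remaining pairs, let $C$ be the path of Lemma~\ref{lem:chord} together with the two legs, and let $e$ be its chord. Choose flows as above on the components of $H-V(C)$, and use (E1). After switching so that $C$ is positive, $e$ is negative. It therefore contributes $\pm2\varphi(e)$ to $t(C)$, and one of the choices $\varphi(e)\in\{2,4\}$ makes $C$ active. Observation~\ref{obs:shift}, followed by negation where necessary, gives all the required pairs.
\end{proof}

\end{document}
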